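\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Mob}{\text{\rm M\"ob}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{A product formula for every homogeneous operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bagchi, Hazra and Misra showed that a completely non-unitary (cnu) contraction has an associated projective representation of the M\"obius group exactly when its characteristic function obeys a product formula. We obtain a product formula for all homogeneous operators, assuming neither contractivity nor an associated representation. A cnu operator with spectrum in the closed unit disc is homogeneous if and only if its characteristic function has the form
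\[
\theta(e^{it}\tanh s)=\kappa_*(t)^{-1}\eta_*(s)^{-1}\,\theta(0)\,\eta(s)\kappa(t),
\]
where $\kappa,\eta,\kappa_*,\eta_*$ are continuous one-parameter groups preserving the natural forms on the defect spaces. We also extend the original theorem to non-contractions. The main step is that every continuous one-parameter group of spatial automorphisms of a von Neumann algebra on a separable space is implemented by a continuous unitary group, even when the commutant is of type $\mathrm{II}_1$.
\end{abstract}

\maketitle

\section{Introduction}

We work with separable complex Hilbert spaces. We write $\Mob$ for the group of holomorphic automorphisms of the unit disc $\D$, $\K$ for its subgroup of rotations, and $\varphi_z$ for the involution $w\mapsto (z-w)/(1-\bar zw)$. A bounded operator $T$ is \emph{homogeneous} if its spectrum lies in $\overline\D$ and, for each $\varphi\in\Mob$, there is a unitary $\sigma(\varphi)$ with $\varphi(T)=\sigma(\varphi)^*T\sigma(\varphi)$. Suppose that $\sigma$ can be chosen to be a \emph{projective representation}, that is, a Borel map with $\sigma(\mathrm{id})=I$ and
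\[
\sigma(\varphi_1\varphi_2)=m(\varphi_1,\varphi_2)\sigma(\varphi_1)\sigma(\varphi_2)
\]
for a unimodular \emph{multiplier} $m$. Then $T$ is called an \emph{associator} \cite{BHM}. An operator, contractive or not, is \emph{cnu} if it has no non-zero reducing subspace on which it is unitary.

Irreducible homogeneous operators are associators \cite{shift}. For irreducible homogeneous contractions, Bagchi and Misra \cite{survey} found a factorization of the Sz.-Nagy--Foias characteristic function. Bagchi, Hazra and Misra \cite{BHM} turned it into a characterization: a cnu contraction is an associator if and only if its characteristic function has the form
\begin{equation}\label{old}
\theta(z)=\pi_*(\varphi_z)^{-1}C\pi(\varphi_z),\qquad z\in\D .
\end{equation}
Here $\pi,\pi_*$ are projective unitary representations with a common multiplier, and $C$ intertwines their restrictions to $\K$.

This theorem leaves out natural examples in two ways. Many of the homogeneous operators classified in \cite{shift,KM} are not contractions. Also, a direct sum of two associators is homogeneous but need not be an associator. The purpose of this paper is to cover all homogeneous operators.

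The defect spaces of an arbitrary operator carry indefinite forms. Section 2 describes the characteristic function in this setting, and Section 3 shows that its M\"obius symmetries correspond exactly to those of the operator. It follows that \eqref{old} characterizes all cnu associators, provided that unitarity is understood with respect to these forms (Theorem \ref{assoc}).

For a homogeneous operator that is not an associator, \eqref{old} is false. Our main result, Theorem \ref{main}, is that the formula survives in polar coordinates: \emph{a cnu operator with spectrum in $\overline\D$ is homogeneous if and only if}
\begin{equation}\label{new}
\theta(e^{it}\tanh s)=\kappa_*(t)^{-1}\eta_*(s)^{-1}\,C\,\eta(s)\kappa(t),\qquad s,t\in\R,
\end{equation}
\emph{for strongly continuous one-parameter groups $\kappa,\eta$ and $\kappa_*,\eta_*$ preserving the forms on the two defect spaces.} For a contraction these are unitary groups. Formula \eqref{old} is the case in which the groups come from projective representations of $\Mob$.

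To prove \eqref{new} we must choose the unitaries $\sigma(\varphi)$ multiplicatively and continuously along a one-parameter subgroup, knowing nothing about the von Neumann algebra generated by $T$. The general problem of implementing a group of automorphisms by a unitary representation was studied by Kallman \cite{Kal}. It has a positive answer when the commutant is properly infinite \cite{Hen,Sut}. Masuda and Tomatsu \cite{MT} proved the corresponding vanishing of $2$-cocycles for flows with the Rohlin property. We know of no earlier result covering an arbitrary flow with a commutant of type $\mathrm{II}_1$. Section 4 solves the problem for all flows (Theorem \ref{flow}). Section 5 contains the product formulae, and Section 6 has examples and a question that we leave open.

\section{The characteristic function of an arbitrary operator}

The material of this section is classical; see \cite{DF,Ball}. We include a proof of the precise uniqueness statement that we need.

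\begin{notation}
Let $T$ be an operator on $\cH$ with spectrum in $\overline\D$.

(a) Let $\cD$ be the closure of the range of $I-T^*T$, and let $D=|I-T^*T|^{1/2}$, regarded as a map from $\cH$ to $\cD$. Give $\cD$ the form $[x,y]=\langle Jx,y\rangle$, where $J=\operatorname{sgn}(I-T^*T)$. Define $\cD_*$, $D_*$ and the form on $\cD_*$ in the same way from $T^*$. The form on $\cH$ is its inner product.

(b) Adjoints with respect to these forms are denoted by $X^\sharp$. A bounded invertible $X$ is \emph{$J$-unitary} if $X^{-1}=X^\sharp$. When $T$ is a contraction, this just means unitary.

(c) Put $C=-T|_{\cD}:\cD\to\cD_*$, $\Phi(z)=D_*(I-zT^*)^{-1}$ and $\Psi(z)=D(I-zT)^{-1}$. The \emph{characteristic function} of $T$ is
\[
\theta(z)=C+z\Phi(z)D^\sharp:\cD\to\cD_*,\qquad z\in\D .
\]
\end{notation}

We have $D^\sharp D=I-T^*T$, $CD=-D_*T$ and $CC^\sharp+D_*D_*^\sharp=I$, together with the same relations for $T^*$. Multiplying out gives
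\begin{equation}\label{thetaD}
\theta(z)D=D_*(I-zT^*)^{-1}(zI-T)
\end{equation}
and
\begin{equation}\label{kernels}
\begin{aligned}
I-\theta(z)\theta(w)^\sharp&=(1-z\bar w)\,\Phi(z)\Phi(w)^\sharp,\\
I-\theta(\bar z)^\sharp\theta(\bar w)&=(1-z\bar w)\,\Psi(z)\Psi(w)^\sharp,\\
\theta(z)-\theta(\bar w)&=(z-\bar w)\,\Phi(z)\Psi(w)^\sharp .
\end{aligned}
\end{equation}
The common kernel of the operators $DT^n$ and $D_*T^{*n}$, $n\ge0$, reduces $T$, and $T$ is unitary on it. So if $T$ is cnu, the ranges of the operators $\Phi(w)^\sharp$ and $\Psi(w)^\sharp$ together span a dense subspace of $\cH$.

\begin{proposition}\label{coincide}
Let $T$ and $\tilde T$ be cnu with spectra in $\overline\D$. Let $v:\cD\to\tilde\cD$ and $v_*:\cD_*\to\tilde\cD_*$ be $J$-unitaries with $v_*\theta(z)=\tilde\theta(z)v$ for all $z\in\D$. Then there is a unique unitary $U$ such that
\[
UT=\tilde TU,\qquad \tilde DU=vD,\qquad \tilde D_*U=v_*D_* .
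\]
\end{proposition}

\begin{proof}
Such a $U$ satisfies
\begin{equation}\label{U}
\tilde\Psi(w)U=v\Psi(w),\qquad \tilde\Phi(w)U=v_*\Phi(w),
\end{equation}
and this determines it. For existence, \eqref{kernels} shows that the assignment
\[
\Psi(w)^\sharp x\mapsto\tilde\Psi(w)^\sharp vx,\qquad \Phi(w)^\sharp x_*\mapsto\tilde\Phi(w)^\sharp v_*x_*
\]
preserves inner products. It extends to a unitary $U$ satisfying \eqref{U}. Hence $\tilde D\tilde T^nU=vDT^n$ and $\tilde D_*\tilde T^{*n}U=v_*D_*T^{*n}$ for $n\geq0$.

Put $Y=\tilde TU-UT$. Then $\tilde D\tilde T^nY=0$ for all $n$. The Taylor coefficients of $\theta$ are $\theta_0=C$ and $\theta_n=D_*T^{*(n-1)}D^\sharp$. Using $D_*T=-CD$ for $n=0$ and $T^*T=I-D^\sharp D$ for $n\ge1$, we get
\[
\tilde D_*\tilde T^{*n}Y=(v_*\theta_n-\tilde\theta_nv)D=0 .
\]
Since $\tilde T$ is cnu, $Y=0$.
\end{proof}

\section{M\"obius-equivariance without contractivity}

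The formulae in this section are those of \cite[Sections 3 and 4]{BHM}. In the indefinite case we have to prove that they define bounded operators.

\begin{notation}
For $g=\left(\begin{smallmatrix}a&b\\ \bar b&\bar a\end{smallmatrix}\right)\in SU(1,1)$, put $c(g,z)=(\bar bz+\bar a)^{-1}$ and $g(z)=(az+b)c(g,z)$. Objects attached to $g(T)$ carry the superscript $g$.
\end{notation}

We have $c(g_1g_2,z)=c(g_1,g_2(z))c(g_2,z)$, and
\begin{equation}\label{mobius}
\begin{aligned}
g(z)-g(w)&=c(g,z)c(g,w)(z-w),\\
1-g(z)\overline{g(w)}&=c(g,z)\overline{c(g,w)}(1-z\bar w).
\end{aligned}
\end{equation}

\begin{lemma}\label{defect}
Put $R=c(g,T)$ and $k=\|R\|\,\|R^{-1}\|$. There are $J$-unitaries $u:\cD\to\cD^g$ and $u_*:\cD_*\to\cD_*^g$, of norm at most $k^{1/2}$, such that
\[
D^g=uDR,\qquad D_*^g=u_*D_*R^*,\qquad \theta^g(g(z))=u_*\theta(z)u^{-1}.
\]
\end{lemma}

\begin{proof}
Put $A=I-T^*T$ and $B=I-g(T)^*g(T)$. Then $B=R^*AR$, so
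\[
B^2=R^*A\,RR^*AR\le\|R\|^2R^*A^2R\le k^2\,(R^*|A|R)^2 .
\]
The square root is operator monotone, so $|B|\le kR^*|A|R$. Interchanging $A$ and $B$ gives $R^*|A|R\le k|B|$. Thus $DRx\mapsto D^gx$ extends to an invertible operator $u$ with $\|u\|^2\le k$. It preserves the forms because $B=R^*AR$. The construction of $u_*$ is the same, since $I-g(T)g(T)^*=R(I-TT^*)R^*$. Finally, \eqref{thetaD} and \eqref{mobius} give
\[
\theta^g(g(z))D^g=D_*^gR^{*-1}(I-zT^*)^{-1}(zI-T)R=u_*\theta(z)u^{-1}D^g . \qedhere
\]
\end{proof}

Let $\mathcal I$ be the group of pairs $(g,U)$ in which $g\in SU(1,1)$, $U$ is unitary and $U^*TU=g(T)$. Let $\mathcal J$ be the group of triples $(g,v,v_*)$ in which $v,v_*$ are $J$-unitaries on $\cD,\cD_*$ and
\begin{equation}\label{symm}
v_*\theta(z)=\theta(g(z))v,\qquad z\in\D .
\end{equation}

\begin{theorem}\label{symmetries}
The formulae
\begin{equation}\label{companion}
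vD=DU\,c(g,T)^{-1},\qquad v_*D_*=D_*U\,c(g,T)^{*-1}
\end{equation}
define a homomorphism from $\mathcal I$ to $\mathcal J$. It takes strongly continuous families to strongly continuous families, and Borel families to Borel families. If $T$ is cnu, it is an isomorphism, and its inverse has the same two properties.
\end{theorem}

\begin{proof}
Let $(g,U)\in\mathcal I$. Since $Ug(T)=TU$, the operator $U$ maps $\cD^g$ onto $\cD$ and $\cD_*^g$ onto $\cD_*$, preserving the forms, and $U\theta^g=\theta U$. By Lemma \ref{defect}, the operators $v=Uu$ and $v_*=Uu_*$ satisfy \eqref{symm} and \eqref{companion}. The relation $c(g_1,T)U_2=U_2c(g_1,g_2(T))$ and the cocycle identity for $c$ show that the map is multiplicative. The norms of $v$ and $v_*$ are bounded when $g$ stays in a compact set, and $D,D_*$ have dense ranges. So \eqref{companion} gives continuity and measurability.

Let $T$ be cnu, so that $g(T)$ is cnu too, and let $(g,v,v_*)\in\mathcal J$. Apply Proposition \ref{coincide} to $g(T)$, $T$ and the operators $vu^{-1}$, $v_*u_*^{-1}$. We get a unique $U$ with $(g,U)\in\mathcal I$ satisfying \eqref{companion}. Moreover,
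\begin{align*}
\Psi(w)U&=vD\,c(g,T)(I-wg(T))^{-1},\\
\Phi(w)U&=v_*D_*c(g,T)^*(I-wg(T)^*)^{-1}.
\end{align*}
These give the matrix coefficients of $U$ against a total set of vectors. The weak and strong topologies agree on unitaries, so the last assertion follows.
\end{proof}

\section{Implementing one-parameter groups}

This section is independent of the previous two. Its aim is the following result.

\begin{theorem}\label{flow}
Let $(\alpha_t)_{t\in\R}$ be a point-norm continuous group of automorphisms of a separable unital $C^*$-algebra $\mathfrak A$, and let $\rho$ be a unital representation of $\mathfrak A$ on $\cH$. Suppose that $\rho\circ\alpha_t$ is unitarily equivalent to $\rho$ for every $t$. Then there is a strongly continuous unitary group $(U_t)$ on $\cH$ with $U_t\rho(y)U_t^*=\rho(\alpha_t(y))$ for all $t$ and $y$.
\end{theorem}

A $\sigma$-weakly continuous flow on a von Neumann algebra with separable predual is point-norm continuous on some separable, invariant, weakly dense $C^*$-subalgebra. So the theorem contains the last statement of the abstract.

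\subsection{Modules}
Put $M=\rho(\mathfrak A)''$. Each $\alpha_t$ induces a spatial automorphism of $M$, which we also call $\alpha_t$. A \emph{module} is a Hilbert space with a normal unital representation of $M$. An operator $V$ on a module has \emph{degree $t$} if $Vy=\alpha_t(y)V$ for all $y\in M$. A module is \emph{covariant} if it carries a strongly continuous unitary group $(U_t)$ with $U_t$ of degree $t$. We have to show that $\cH$ is covariant.

The \emph{regular module} is $L^2(\R,\cH)$ with $(y\xi)(s)=\alpha_{-s}(y)\xi(s)$. It is faithful, and the translations make it covariant. In particular, $\alpha$ is $\sigma$-weakly continuous on $M$.

\emph{Until Subsection \ref{end}, we assume that $M$ is a factor whose commutant on $\cH$ is of type $\mathrm{II}_1$.} Modules are then classified by their Murray--von Neumann dimension, which is countably additive. We normalize it by $\dim\cH=1$. The commutant $\cN$ of $M$ on a non-zero module $\cK$ is a factor of type $\mathrm{II}$, with the trace given by $\Tr p=\dim p\cK$. We write $\|x\|_2=\Tr(x^*x)^{1/2}$.

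Twisting by $\alpha_t$ multiplies all dimensions by one constant. That constant is $1$, since the class of $\cH$ is unchanged. So on a covariant module the flow $\beta_t=\operatorname{Ad}U_t$ of $\cN$ preserves $\Tr$. An operator of degree $t$ has the form $V=xU_t$ with $x\in\cN$. Hence $V^*V$ and $VV^*$ lie in $\cN$ and have the same distribution, and we put $\|V\|_2=\|x\|_2$.

Write $U_t=e^{itH}$. Call an operator $x$ \emph{differentiable} if $t\mapsto U_txU_t^*$ is of class $C^1$ in norm, and let $\delta(x)$ be the derivative at $0$. Such an $x$ preserves $\dom H$, and $\delta(x)=i[H,x]$ there.

\begin{proposition}\label{small}
There are non-zero covariant modules of arbitrarily small dimension.
\end{proposition}

The proof takes the next three subsections. We first restrict the motion $U_t$ to a small submodule and absorb whatever reaches its edge. If nothing is absorbed, we have finished. Otherwise the loss escapes along a copy of the real line with finite trace per unit length. We then join the two ends of a short piece of this line.

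\subsection{A semigroup with localized loss}

\begin{lemma}\label{semigroup}
Let $\varepsilon>0$. There are a module $\cF$ with $0<\dim\cF<\varepsilon$, a strongly continuous semigroup $(V_t)_{t\ge0}$ of contractions on $\cF$ with $V_t$ of degree $t$, and a constant $c$, with the following property. For all $t,R>0$, the operator $\Delta_t=I-V_t^*V_t$ is a sum $\Delta'+\Delta''$ of positive elements of the commutant such that
\[
\Tr(\operatorname{supp}\Delta')\le cRt,\qquad \Tr\Delta''\le ct/R .
\]
\end{lemma}

\begin{proof}
\emph{The module.} Let $\cK$ be the regular module, and let $e\in\cN$ be a projection with $0<\Tr e<\varepsilon/2$. Put $h=\int\phi(t)\beta_t(e)\,dt$, where $\phi$ is a smooth probability density supported so near $0$ that $\|h\|>3/4$. Then $h$ is differentiable and $\Tr h=\Tr e$. Choose $s\in(1/2,3/4)$ at which the monotone function $x\mapsto\Tr 1_{(x,\infty)}(h)$ has a finite derivative. Put $f=1_{(s,\infty)}(h)$ and $\cF=f\cK$. Then $0<\Tr f\le2\Tr h<\varepsilon$.

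Suppose $F$ is a function with $F'(x)=\int G(\xi)e^{i\xi x}d\xi$ and $G\in L^1$. Since $\|\delta(e^{i\xi h})\|\le|\xi|\,\|\delta(h)\|$, the operator $F(h)$ is differentiable and $\|\delta(F(h))\|\le\|G\|_1\|\delta(h)\|$. In particular, every smooth function of $h$ is differentiable. Fix a smooth $F:\R\to[0,1]$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$, and put $\chi_r=F((h-s)/r)$. There are $c_1,c_2>0$ such that, for all $r>0$,
\begin{equation}\label{cutoff}
\|\delta(\chi_r^2)\|\le c_1/r,\qquad \Tr\operatorname{supp}(f-\chi_r^2)\le c_2r .
\end{equation}

\emph{The semigroup.} Let $b=\psi(h)$, where $\psi$ is smooth, zero on $(-\infty,s]$ and positive on $(s,\infty)$. The span $\mathcal E$ of the spaces $\chi_r\dom H$ is dense in $\cF$. For $z\in\mathbb C$ define $L_z=i(fH+zb^{-2})$ on $\mathcal E$. We shall extend $L_z$ to a generator for a suitable \emph{real} $z$.

The symmetric operator $bHb=b^2H-ib\,\delta(b)$ is essentially self-adjoint on $\dom H$. To see this, put $J_n=(I+iH/n)^{-1}$. The commutators
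\[
[bHb,J_n]=J_n\delta(b^2)J_nH/n-i[b\,\delta(b),J_n]
\]
are uniformly bounded and tend strongly to $0$. So $J_n\xi\to\xi$ in the graph norm for every $\xi$ in the domain of the adjoint. Let $Z$ be the closure of $bHb$.

For $\operatorname{Im}z>0$ and $\lambda>0$, the operator $B_\lambda=\lambda b^2-iZ-iz$ has real part $\lambda b^2+\operatorname{Im}z$, so it is invertible. The operators $R_\lambda=bB_\lambda^{-1}b$ on $\cF$ satisfy
\begin{equation}\label{resolvent}
\begin{gathered}
\|R_\lambda\|\le1/\lambda,\qquad R_\lambda-R_\mu=(\mu-\lambda)R_\lambda R_\mu,\\
R_\lambda(\lambda-L_z)\xi=\xi,\qquad [R_\lambda,y]=R_\lambda\delta(y)R_\lambda,
\end{gathered}
\end{equation}
for $\xi\in\mathcal E$ and differentiable $y\in M$. For the first relation, put $\zeta=B_\lambda^{-1}b\xi$ and note that $\lambda\|b\zeta\|^2\le\operatorname{Re}\langle b\xi,\zeta\rangle\le\|\xi\|\|b\zeta\|$. The other three follow, in order, from
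\[
B_\mu-B_\lambda=(\mu-\lambda)b^2,\qquad B_\lambda b^{-1}\xi=b(\lambda-L_z)\xi,\qquad [y,B_\lambda]=b\,\delta(y)\,b .
\]

Each $R_\lambda$ is a bounded holomorphic function of $z$ in the upper half-plane. By Fatou's theorem for operator functions \cite[Section V.2]{NF}, there is a real $z$ at which the strong boundary limits exist for all rational $\lambda>0$. Fix this $z$. The limits still satisfy \eqref{resolvent}, so they form a contractive pseudo-resolvent with dense range. By the Hille--Yosida theorem they are the resolvents of the generator $\Lambda\supseteq L_z$ of a contraction semigroup $(V_t)$ on $\cF$.

The last relation in \eqref{resolvent} says that $y$ preserves $\dom\Lambda$ and that $[\Lambda,y]=\delta(y)$. So $t'\mapsto V_{t-t'}\alpha_{t'}(y)V_{t'}\xi$ is constant for $\xi\in\dom\Lambda$. Differentiable elements are weakly dense in $M$, so $V_t$ has degree $t$.

\emph{The loss.} Write $\chi=\chi_r$ and let $\xi\in\dom\Lambda^*$. For $\zeta\in\dom H$ we have $\langle\zeta,\chi\Lambda^*\xi\rangle=\langle L_z\chi\zeta,\xi\rangle$. It follows that $\chi\xi\in\dom H$ and
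\[
\chi\Lambda^*\xi=-i(H+zb^{-2})\chi\xi+\delta(\chi)\xi .
\]
Since $z$ is real, pairing with $\chi\xi$ gives $2\operatorname{Re}\langle\chi^2\Lambda^*\xi,\xi\rangle=\langle\delta(\chi^2)\xi,\xi\rangle$. Therefore
\[
V_t\chi^2V_t^*-\chi^2=\int_0^tV_{t'}\,f\delta(\chi^2)f\,V_{t'}^*\,dt' .
\]
We take traces in the finite algebra $f\cN f$. As $\chi=f\chi$ and $\beta$ preserves the trace,
\[
\Tr(f\delta(\chi^2)f)=2\Tr(\chi\delta(\chi))=\Tr\delta(\chi^2)=0 .
\]
Also $\Delta_t$ increases with $t$. Hence
\[
\Tr(\chi_r^2\Delta_t)=\int_0^t\Tr\big(\delta(\chi_r^2)\Delta_{t'}\big)\,dt'\le\frac{c_1t}{r}\Tr\Delta_t .
\]
The choice $r=2c_1t$ gives $\Tr\Delta_t\le2\Tr(f-\chi_r^2)\le4c_1c_2t$. Now take $r=Rt$ and put
\[
\Delta'=\Delta_t^{1/2}(f-\chi_r^2)\Delta_t^{1/2},\qquad \Delta''=\Delta_t^{1/2}\chi_r^2\Delta_t^{1/2}.
\]
The last two estimates and \eqref{cutoff} give the result with $c=\max(c_2,4c_1^2c_2)$.
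\end{proof}

\subsection{Systems of imprimitivity}
By a \emph{finite system of imprimitivity} we mean a non-zero covariant module together with a spectral measure $E$ on $\R$, with values in $\cN$, such that
\[
E(\R)=I,\qquad \beta_t(E(S))=E(S+t),\qquad \Tr E([0,1))<\infty .
\]
The next proof uses the outgoing subspace of Lax and Phillips \cite{LP}.

\begin{lemma}\label{dichotomy}
Either the module $\cF$ of Lemma \ref{semigroup} is covariant, or a finite system of imprimitivity exists.
\end{lemma}

\begin{proof}
If $\Delta_1=0$, every $V_t$ is an isometry. It is then unitary, because $\Tr(V_tV_t^*)=\dim\cF<\infty$, and $\cF$ is covariant. So assume that $\Delta_1\ne0$.

Let $(W_t)_{t\in\R}$ be the minimal unitary dilation of $(V_t)$ \cite[Section I.8]{NF}. For a unitary $y\in M$, the assignment $W_t\xi\mapsto W_t\alpha_{-t}(y)\xi$, $\xi\in\cF$, preserves inner products, because $V_t$ has degree $t$. This makes the dilation space a covariant module containing $\cF$. We now use $\cN$ and $\beta$ for this module, and $f$ for the projection onto $\cF$.

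The submodule $\mathcal G=\big(\bigvee_{t\ge0}W_t\cF\big)\ominus\cF$ is invariant under $W_t$ for $t\ge0$. So the projections $P_t\in\cN$ onto $W_t\mathcal G$ decrease continuously. The formula $E([t,t'))=P_t-P_{t'}$ defines a spectral measure, possibly with $E(\R)\neq I$, and $\beta_t(E(S))=E(S+t)$.

Let $\xi\in\cF$ and $t\ge0$. Then $W_t\xi-V_t\xi$ lies in $\mathcal G\ominus W_t\mathcal G$, and its squared norm is $\langle\Delta_t\xi,\xi\rangle$. Take $t=1/N$ and $S_j=[jt,(j+1)t)$ for $0\le j<N$. With $t'=1-(j+1)t$ we get
\[
E(S_j)W_1\xi=W_{jt}E([0,t))W_tW_{t'}\xi=W_{jt}(W_t-V_t)V_{t'}\xi .
\]
Thus $fW_1^*E(S_j)W_1f=V_{t'}^*\Delta_tV_{t'}$. Put $a=W_1fW_1^*$ and $a_N=\sum_jE(S_j)aE(S_j)$. Then
\[
\|a_N\|_2^2=\sum_{j=0}^{N-1}\|V_{jt}^*\Delta_tV_{jt}\|_2^2,\qquad \Delta_1=\sum_{j=0}^{N-1}V_{jt}^*\Delta_tV_{jt}.
\]
Split $\Delta_t$ as in Lemma \ref{semigroup}. The operator $V_{jt}^*\Delta'V_{jt}$ has support of trace at most $cRt$, and it is dominated by $V_{jt}^*\Delta_tV_{jt}$. Two applications of the Cauchy--Schwarz inequality give
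\[
\Tr\Delta_1\le c/R+(cR)^{1/2}\|a_N\|_2 .
\]
Taking $R$ large, we see that $\|a_N\|_2$ is bounded away from $0$.

The elements $a_{2^k}$ are the orthogonal projections of $a$ onto a decreasing sequence of subspaces of $L^2(\cN,\Tr)$. So they converge to some $a_\infty\ne0$. This element commutes with $E$, and satisfies $0\le a_\infty\le E([0,1))$ and $\Tr a_\infty\le\Tr f$. Hence $\bar a=\int_\R\beta_t(a_\infty)\,dt$ satisfies $0\le\bar a\le E(\R)$ and commutes with $E$ and with $(W_t)$. Also
\[
\Tr\big(\bar aE([0,1))\big)=\int_\R\Tr\big(a_\infty E([-t,1-t))\big)\,dt=\Tr a_\infty\in(0,\infty).
\]
For small $r>0$, the range of $1_{(r,\infty)}(\bar a)$ is a finite system of imprimitivity.
\end{proof}

\subsection{Joining the ends}
Fix a finite system of imprimitivity, and put $X=\int x\,dE(x)$. Then $\beta_t(\psi(X))=\psi(X-t)$ and $\Tr E(S)=c_0|S|$ for some $c_0>0$. Let $Q$ be the fixed point algebra of $\beta$ in $\cN$.

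The next lemma is where we use that $\cN$ is a factor in an essential way. Its last step adapts an argument with random sums due to Haagerup \cite{Haa}. A similar use of $2\times2$ matrices over an ultrapower, for Rohlin actions, is in \cite[Theorem 4.12]{HM}.

\begin{lemma}\label{shift}
For every $d\in\R$ there is a sequence of unitaries $u_n\in Q$ such that $\|u_n\psi(X)-\psi(X-d)u_n\|_2\to0$ for all $\psi\in C_c(\R)$.
\end{lemma}

\begin{proof}
For $q\in Q$, the set function $S\times S'\mapsto\|E(S)qE(S')\|_2^2$ defines a Radon measure on $\R^2$ which is invariant under diagonal translations. In the coordinates $(x-x',x')$ it is therefore the product of a finite measure $m_q$ with $c_0\,dx'$. Both of its marginals equal $c_0m_q(\R)$ times Lebesgue measure. It follows that $\tau(q)=c_0^{-1}\Tr(qE([0,1)))$ is a faithful normal tracial state on $Q$, with $\|q\|_\tau^2:=\tau(q^*q)=m_q(\R)$.

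The flow $\gamma_s=\operatorname{Ad}e^{isX}$ preserves $Q$ and $\tau$, and
\begin{align*}
\|\gamma_s(q)-e^{isd}q\|_\tau^2&=\int|e^{is\xi}-e^{isd}|^2\,dm_q(\xi),\\
\|q\psi(X)-\psi(X-d)q\|_2^2&=c_0\iint|\psi(x)-\psi(x+\xi-d)|^2\,dx\,dm_q(\xi).
\end{align*}
So it suffices to find unitaries with $\sup_{|s|\le1}\|\gamma_s(u_n)-e^{isd}u_n\|_\tau\to0$, since this forces $m_{u_n}$ to concentrate at $d$.

Let $Q_\varepsilon$ be the set of $q\in Q$ for which $m_q$ is supported in $[d-\varepsilon,d+\varepsilon]$. It is a $\gamma$-invariant bimodule over the fixed point algebra $Q^\gamma$.

\emph{Step 1: if $p,p'\in Q^\gamma$ are non-zero and positive, then $p'Q_\varepsilon p\ne0$.} Put $S=[0,\varepsilon)$. The elements $p,p'$ commute with $E$, and $pE(S)$ and $p'E(S+d)$ are non-zero. As $\cN$ is a factor, it contains an element $w=E(S+d)wE(S)$ with $p'wp\ne0$. We have
\[
\int|\langle\beta_t(w)\xi,\zeta\rangle|\,dt\le\|w\|\int\|E(S+t)\xi\|\,\|E(S+d+t)\zeta\|\,dt\le\varepsilon\|w\|\|\xi\|\|\zeta\| .
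\]
So the weak integrals $y_s=\int\beta_t(we^{isX})\,dt$ exist, and they belong to $Q_\varepsilon$. Moreover
\[
p'y_sp\,e^{-isX}=\int e^{-ist}\beta_t(p'wp)\,dt ,
\]
and this is non-zero for some $s$ by uniqueness of the Fourier transform.

\emph{Step 2: there are finitely many $q_j\in Q_\varepsilon$ such that $\sum q_j^*q_j$ and $\sum q_jq_j^*$ are both within $\varepsilon$ of $I$ in $\|\cdot\|_\tau$.} Let $\mathsf E:Q\to Q^\gamma$ be the trace-preserving conditional expectation. Take a maximal family of non-zero $q_j\in Q_\varepsilon$ such that
\[
p=I-\sum\mathsf E(q_j^*q_j)\ge0,\qquad p'=I-\sum\mathsf E(q_jq_j^*)\ge0 .
\]
Then $\tau(p)=\tau(p')$. If this number were positive, Step 1 would give a contraction $y\in Q_\varepsilon$ with $p'^{1/2}yp^{1/2}\ne0$, and we could enlarge the family. So $p=p'=0$. Pass to a large finite subfamily. By the mean ergodic theorem, one finite convex combination $\sum\lambda_l\gamma_{s_l}$ approximates $\mathsf E$ on both $\sum q_j^*q_j$ and $\sum q_jq_j^*$. The elements $\lambda_l^{1/2}\gamma_{s_l}(q_j)$ are as required.

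\emph{Step 3.} Let $\omega$ be a free ultrafilter. On $M_2(Q)$ consider the flow $\gamma'_s=\operatorname{Ad}\operatorname{diag}(1,e^{-isd})\otimes\gamma_s$. In the tracial ultrapower $M_2(Q)^\omega$, let $\mathcal P$ consist of the classes of bounded sequences $(x_n)$ with
\[
\lim_\omega\sup_{|s|\le1}\|\gamma'_s(x_n)-x_n\|_\tau=0 .
\]
It is a $*$-subalgebra whose unit ball is closed in the trace norm, so it is a von Neumann algebra. It contains the matrix units $e_{11},e_{22}$. It is enough to show that these are equivalent in $\mathcal P$. Indeed, a partial isometry between them has the form $ue_{21}$ with $u\in Q^\omega$ unitary, and $u$ is represented by unitaries, a subsequence of which has the required property.

Let $\operatorname{diag}(z,z')$ be a central projection of $\mathcal P$. We shall show that $\tau(z)\le\tau(z')$. The complementary projection then gives equality. So $e_{11}$ and $e_{22}$ have the same centre-valued trace, and are equivalent.

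Represent $z,z'$ by projections $z_n,z_n'$, and put $\ell_n(q)=\|qz_n\|_\tau^2-\|z_n'q\|_\tau^2$. Take the family of Step 2 for $\varepsilon=1/n$, and form $q=\sum\zeta_jq_j$ with independent $\zeta_j$ uniformly distributed on the unit circle. Writing $\|q\|_4^4=\tau((q^*q)^2)$, we have
\begin{gather*}
\mathbb E\,\ell_n(q)\ge\tau(z_n)-\tau(z_n')-2/n,\\
\mathbb E\|q\|_4^4\le\Big\|\sum q_j^*q_j\Big\|_\tau^2+\Big\|\sum q_jq_j^*\Big\|_\tau^2\le8 .
\end{gather*}
Fix $0<r<1$. Some value $y_n\in Q_{1/n}$ of $q$ satisfies
\[
\ell_n(y_n)-r\|y_n\|_4^4\ge\tau(z_n)-\tau(z_n')-2/n-8r .
\]
Since $\ell_n(y)\le\|y\|_4^2$, the norms $\|y_n\|_4$ are bounded.

Let $\tilde y_n$ be the point of the operator-norm ball of radius $R$ in $Q$ that is nearest to $y_n$ in $\|\cdot\|_\tau$. Truncating $|y_n|$ at $R$ shows that $\|y_n-\tilde y_n\|_\tau\le\|y_n\|_4^2/R$. The nearest-point map is $1$-Lipschitz and commutes with $e^{-isd}\gamma_s$. So $(\tilde y_n)e_{21}$ belongs to $\mathcal P$. It commutes with $\operatorname{diag}(z,z')$, whence $\lim_\omega\ell_n(\tilde y_n)=0$. Letting $R\to\infty$ gives $\lim_\omega\ell_n(y_n)=0$. Therefore $\tau(z)-\tau(z')\le8r$, and $r$ was arbitrary.
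\end{proof}

If Lemma \ref{shift} held with no error, Rieffel's construction \cite{Rie} would give a differentiable projection of finite trace. We make approximate versions of that construction at smaller and smaller scales.

\begin{lemma}\label{loop}
For each $L>0$, the range of $f=E((0,L))$ is a covariant module, for a suitable new unitary group. Its dimension is $c_0L$.
\end{lemma}

\begin{proof}
For $n\ge1$ put $a_n=2^{-n}L$, $S_n=(a_{n+1},a_n)$ and $S_n'=(L-a_n,L-a_{n+1})$. Fix $n$, and let $d=L-a_n-a_{n+1}$, so that $S_n'=S_n+d$. Take a smooth $\phi:\R\to[0,\pi/2]$ with $\phi'\in C_c^\infty(S_n)$, equal to $0$ to the left of $S_n$ and to $\pi/2$ to its right. Put
\[
F(x)=\sin^2\phi(x)-\sin^2\phi(x-d),\qquad G=\sin\phi\cos\phi .
\]
Choose $\psi\in C_c^\infty(S_n)$ with $0\le\psi\le1$ and $\psi=1$ near the supports of $G$ and $\phi'$. For a unitary $u\in Q$, put $w=\psi(X-d)u$ and
\[
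\chi_n=F(X)+wG(X)+G(X)w^*,\qquad K_n=\phi'(X)w^*-w\phi'(X).
\]

Let $u$ run through the sequence of Lemma \ref{shift}, and write $\approx$ when a difference tends to $0$ in $\|\cdot\|_2$. We have $\delta(u)=0$, and $\delta$ acts as $-d/dx$ on functions of $X$. Moving $u$ and $u^*$ past these functions, and using that $S_n$ and $S_n'$ are disjoint, we find
\begin{align*}
\delta(\chi_n)&\approx-F'(X)-uG'(X)-G'(X)u^*,\\
[K_n,\chi_n]&\approx2(G\phi')(X)-2(G\phi')(X-d)\\
&\qquad+u\,(\phi'\cos2\phi)(X)+(\phi'\cos2\phi)(X)\,u^* .
\end{align*}
The two right sides add up to zero. So we can fix $u$, depending on $n$, such that
\[
Y_n=\delta(\chi_n)+[K_n,\chi_n]\quad\text{satisfies}\quad\|Y_n\|_2\le2^{-n}.
\]

Put $E_n=E(S_n\cup S_n')$. By construction $\|\chi_n\|\le3$, and
\[
K_n=E_nK_nE_n=-K_n^*,\qquad \chi_n=E([a_n,L-a_n])+E_n\chi_nE_n .
\]
Hence $\|\chi_n-f\|_2\to0$. Also $K_m$ commutes with $\chi_n$ for $m<n$, and $K_m\chi_n=0$ for $m>n$.

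Let $\Lambda_n=iH+K_1+\dots+K_n$ and $U_t^{(n)}=e^{t\Lambda_n}$. The Dyson series shows that the unitary $U_t^{(n)}$ has degree $t$. For $m\ge n$ we have $\Lambda_m\chi_n-\chi_n\Lambda_n=Y_n$, so
\[
U_t^{(m)}\chi_n-\chi_nU_t^{(n)}=\int_0^tU_{t'}^{(m)}Y_nU_{t-t'}^{(n)}\,dt' .
\]
Consequently
\[
\|U_t^{(m)}f-fU_t^{(n)}\|_2\le2^{-n}|t|+2\|\chi_n-f\|_2\qquad(m\ge n).
\]
Thus $U_t^{(n)}f$ and $fU_t^{(n)}$ converge in $\|\cdot\|_2$, locally uniformly in $t$, to one operator $U_t'=fU_t'f$ of degree $t$. The sequences are bounded in norm, so the convergence is also strong, locally uniformly in $t$. It follows that $U_t'$ is isometric on the range of $f$, is strongly continuous in $t$, and satisfies $U_0'=f$ and $U_t'U_{t'}'=U_{t+t'}'$.
\end{proof}

Lemmas \ref{semigroup}, \ref{dichotomy} and \ref{loop} together prove Proposition \ref{small}.

\subsection{Proof of Theorem \ref{flow}}\label{end}
Suppose first that $M$ is a factor.

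If its commutant on $\cH$ is infinite, then $\cH$ is isomorphic to the direct sum of countably many copies of the regular module, so it is covariant. If $M$ is of type $\mathrm I$, then $\alpha$ is implemented by a unitary group in $M$, because projective representations of $\R$ lift to ordinary ones.

In the remaining case the commutant is of type $\mathrm{II}_1$. Given $r>0$, Proposition \ref{small} provides a non-zero covariant module of dimension at most $r/2$. Some finite multiple of it has dimension in $[r/2,r]$. Applying this repeatedly to what remains of $1$, we obtain a countable direct sum of covariant modules of total dimension $1$. This sum is isomorphic to $\cH$.

In general, let $\rho=\int_\Omega^\oplus\rho_x\,d\mu(x)$ be the central decomposition. We use direct integrals and measurable selection as in \cite[Chapter IV and Appendix]{Tak}. By Mackey's point realization theorem, the flow on the centre comes from a non-singular Borel flow $(x,t)\mapsto x+t$ on $\Omega$. Disintegrating a unitary that implements $\alpha_t$, we see that, for each $t$,
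\begin{equation}\label{fibre}
\rho_{x+t}\circ\alpha_t\cong\rho_x
\end{equation}
for almost all $x$. The dimension of the space of $\rho_x$ is therefore invariant. After splitting $\rho$ into countably many summands, we may assume that all $\rho_x$ act on the same space.

The set of pairs $(x,t)$ satisfying \eqref{fibre} is analytic. By Fubini's theorem, almost every $x$ is \emph{good}, meaning that \eqref{fibre} holds for almost all $t$. If $x$ and $x+t$ are both good, then \eqref{fibre} holds for $(x,t)$: compare both points with $x+t+t'$ for a generic $t'$. We treat the fixed points of the flow and their complement separately.

At a good fixed point $x$, \eqref{fibre} holds for all $t$. So for almost every fixed point, the factor case gives a unitary group implementing $\alpha$ in $\rho_x$. Strongly continuous unitary groups form a Polish space. Hence we can select these groups measurably in $x$ and take their direct integral.

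A non-singular flow without fixed points is a flow built under a function (\cite{AK}; for the Borel form see \cite{Wagh,Kec}). So the complement of the fixed points may be taken to be $\{(y,s):y\in Y,\ 0\le s<r(y)\}$, with a measure $\nu\times ds$. The flow increases $s$, and $(y,r(y))$ is identified with $(Sy,0)$, where $S$ is a non-singular automorphism of $(Y,\nu)$.

Choose measurably a good point $(y,s(y))$ above almost every $y$, and put $\rho_y'=\rho_{(y,s(y))}\circ\alpha_{s(y)}$. Almost everywhere we then have
\[
\rho_{(y,s)}\cong\rho_y'\circ\alpha_{-s},\qquad \rho_{Sy}'\circ\alpha_{r(y)}\cong\rho_y' .
\]
Conjugating by a measurable field of unitaries, we may make the first equivalence an equality. Select unitaries $v(y)$ measurably with $v(y)\rho_y'(\cdot)v(y)^*=\rho_{Sy}'\circ\alpha_{r(y)}$.

If $x=(y,s)$ passes through the roof $n$ times during time $t\ge0$, put $v(t,x)=v(S^{n-1}y)\cdots v(y)$, and put $v(-t,x+t)=v(t,x)^*$. This is a measurable cocycle, and
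\[
v(t,x)\rho_x(\cdot)v(t,x)^*=\rho_{x+t}\circ\alpha_t .
\]
With $j$ the Radon--Nikodym cocycle of the flow, the formula
\[
(U_t\xi)(x+t)=j(t,x)^{1/2}v(t,x)\xi(x)
\]
defines a unitary group implementing $\alpha$. It is weakly measurable, hence strongly continuous. \qed

\begin{corollary}\label{oneparam}
Let $T$ be homogeneous and let $(g_t)$ be a one-parameter subgroup of $\Mob$. There is a strongly continuous unitary group $\sigma$ with $\sigma(t)^*T\sigma(t)=g_t(T)$ for all $t$.
\end{corollary}

\begin{proof}
The operators $T$ and $g_t(T)$ are unitarily equivalent and generate the same unital $C^*$-algebra $\mathfrak A$. So $\alpha_t(T)=g_{-t}(T)$ defines a group of spatial automorphisms of $\mathfrak A$. It is point-norm continuous, and Theorem \ref{flow} applies.
\end{proof}

\section{The product formula}

\begin{notation}
In $SU(1,1)$, put
\[
k_t=\begin{pmatrix}e^{-it/2}&0\\0&e^{it/2}\end{pmatrix},\qquad a_s=\begin{pmatrix}\cosh s&-\sinh s\\-\sinh s&\cosh s\end{pmatrix}.
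\]
Then $k_t(z)=e^{-it}z$, and $a_sk_t$ maps $e^{it}\tanh s$ to $0$. These two one-parameter groups generate $SU(1,1)$.
\end{notation}

\begin{theorem}\label{main}
Let $T$ be an operator with spectrum in $\overline\D$ and characteristic function $\theta$.

\textup{(a)} If $T$ is homogeneous, there are strongly continuous one-parameter groups of $J$-unitaries, $\kappa,\eta$ on $\cD$ and $\kappa_*,\eta_*$ on $\cD_*$, such that
\[
\theta(e^{it}\tanh s)=\kappa_*(t)^{-1}\eta_*(s)^{-1}\,C\,\eta(s)\kappa(t),\qquad s,t\in\R,
\]
where $C=-T|_{\cD}$. The groups $\kappa,\kappa_*$ may be taken unitary and $2\pi$-periodic, and $C$ intertwines them.

\textup{(b)} Conversely, if $T$ is cnu and $\theta$ has this form for some one-parameter groups of $J$-unitaries and some operator $C$, then $T$ is homogeneous.
\end{theorem}

\begin{proof}
(a) Corollary \ref{oneparam} gives unitary groups $\sigma_1,\sigma_2$ with $(k_t,\sigma_1(t))\in\mathcal I$ and $(a_s,\sigma_2(s))\in\mathcal I$. The unitary $\sigma_1(2\pi)$ commutes with $T$ and with $\sigma_1$. Write it as $e^{2\pi iB}$, with $B$ a bounded real Borel function of $\sigma_1(2\pi)$. Replacing $\sigma_1(t)$ by $\sigma_1(t)e^{-itB}$, we may assume that $\sigma_1$ is $2\pi$-periodic. Define
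\begin{align*}
\kappa(t)&=\sigma_1(t)|_{\cD},&\eta(s)D&=D\sigma_2(s)(I\cosh s-T\sinh s),\\
\kappa_*(t)&=e^{-it}\sigma_1(t)|_{\cD_*},&\eta_*(s)D_*&=D_*\sigma_2(s)(I\cosh s-T^*\sinh s).
\end{align*}
These are the operators that \eqref{companion} attaches to $(k_t,e^{-it/2}\sigma_1(t))$ and to $(a_s,\sigma_2(s))$. By Theorem \ref{symmetries} they are strongly continuous groups of $J$-unitaries, and for all $z\in\D$,
\begin{equation}\label{two}
\kappa_*(t)\theta(z)=\theta(k_t(z))\kappa(t),\qquad \eta_*(s)\theta(z)=\theta(a_s(z))\eta(s).
\end{equation}
Taking $z=e^{it}\tanh s$, we obtain $\eta_*(s)\kappa_*(t)\theta(z)=\theta(0)\eta(s)\kappa(t)$. The first relation at $z=0$ gives the intertwining property.

(b) Putting $t=0$ gives $\theta(\tanh s)=\eta_*(s)^{-1}C\eta(s)$. Since $a_s(\tanh s')=\tanh(s'-s)$, the second relation in \eqref{two} holds for $z\in(-1,1)$. The formula also gives $\theta(e^{it}z)=\kappa_*(t)^{-1}\theta(z)\kappa(t)$ for such $z$. By analytic continuation both identities hold throughout $\D$, and this proves \eqref{two}. So $\mathcal J$ contains triples lying over every $k_t$ and every $a_s$, hence over every $g\in SU(1,1)$. By Theorem \ref{symmetries}, the same is true of $\mathcal I$.
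\end{proof}

For contractions the theorem can be stated without reference to a given operator. Recall that a contraction $C$ is \emph{pure} if $\|Cx\|<\|x\|$ for all $x\ne0$.

\begin{corollary}
Up to coincidence, the characteristic functions of homogeneous cnu contractions are exactly the holomorphic functions on $\D$ of the form \eqref{new}, where $C$ is a pure contraction and $\kappa,\eta,\kappa_*,\eta_*$ are strongly continuous unitary groups.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{main}(a). Conversely, a holomorphic function of this form is contraction valued, and its value at $0$ is pure. By \cite[Theorem VI.3.1]{NF} it coincides with the characteristic function of a cnu contraction. Now apply Theorem \ref{main}(b).
\end{proof}

We now remove contractivity from the theorem of \cite{BHM}. A \emph{projective $J$-unitary representation} is defined as in the introduction, with $J$-unitaries in place of unitaries.

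\begin{theorem}\label{assoc}
A cnu operator $T$ with spectrum in $\overline\D$ is an associator if and only if
\[
\theta(z)=\pi_*(\varphi_z)^{-1}C\pi(\varphi_z),\qquad z\in\D,
\]
where $\pi,\pi_*$ are projective $J$-unitary representations of $\Mob$ on $\cD,\cD_*$ with a common multiplier, and $C$ intertwines their restrictions to $\K$.
\end{theorem}

\begin{proof}
Choose a Borel section $\varphi\mapsto\tilde\varphi$ from $\Mob$ to $SU(1,1)$ that preserves the identity. Then $\widetilde{\varphi_1\varphi_2}=m_0(\varphi_1,\varphi_2)\tilde\varphi_1\tilde\varphi_2$ with $m_0=\pm1$. For $\epsilon=\pm1$ and $|\lambda|=1$, the isomorphism of Theorem \ref{symmetries} sends $(\epsilon,\lambda I)$ to $(\epsilon,\epsilon\lambda I,\epsilon\lambda I)$. It therefore matches the representations associated with $T$ that have multiplier $m$ with the pairs $\pi,\pi_*$ that have common multiplier $m_0m$ and satisfy
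\begin{equation}\label{equiv}
\pi_*(\varphi)\theta(z)=\theta(\varphi(z))\pi(\varphi),\qquad\varphi\in\Mob,\ z\in\D .
\end{equation}

It remains to compare \eqref{equiv} with the product form, which we do as in \cite{BHM}. Taking $\varphi=\varphi_z$ in \eqref{equiv} gives the product form with $C=\theta(0)$. Taking $\varphi\in\K$ and $z=0$ gives the intertwining property. Conversely, $\varphi_{\varphi(z)}\varphi=k\varphi_z$ for some $k\in\K$. The common multiplier cancels, so the product form gives
\[
\pi_*(\varphi)^{-1}\theta(\varphi(z))\pi(\varphi)=\pi_*(\varphi_z)^{-1}\pi_*(k)^{-1}C\pi(k)\pi(\varphi_z)=\theta(z). \qedhere
\]
\end{proof}

\section{Examples and a question}

For $\lambda>0$, let $M^{(\lambda)}$ be multiplication by $z$ on the space with reproducing kernel $(1-z\bar w)^{-\lambda}$. These operators are irreducible, cnu and mutually inequivalent. The discrete series representation $D_\lambda^+$ is associated with $M^{(\lambda)}$, and the multipliers of $D_\lambda^+$ and $D_\mu^+$ are equivalent only when $\lambda-\mu$ is an even integer; see \cite{shift}.

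\begin{example}
Let $0<\lambda<1$ and $T=M^{(\lambda)}$. This is the weighted shift with weights $\sqrt{(n+1)/(n+\lambda)}>1$, so it is not a contraction. The operator $I-TT^*$ has the eigenvalue $1$ and the negative eigenvalues $(\lambda-1)/(n+\lambda)$, $n\ge0$. Thus Theorem \ref{assoc} applies to $T$, with a form on $\cD_*$ that takes both signs.
\end{example}

\begin{example}
Let $\lambda,\mu\ge1$ with $\lambda-\mu\notin2\mathbb Z$. Then $T=M^{(\lambda)}\oplus M^{(\mu)}$ is a homogeneous cnu contraction, so it satisfies \eqref{new}. The operators commuting with $T$ and $T^*$ are scalar on each summand. So an associated representation would have the form $f_1D_\lambda^+\oplus f_2D_\mu^+$ with Borel functions $f_1,f_2$, and the two multipliers would be equivalent. Hence $T$ is not an associator, and \eqref{old} fails for it. In Theorem \ref{main}, one therefore cannot require the groups to come from projective representations of $\Mob$ with a common multiplier.
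\end{example}

Between one-parameter subgroups and the whole of $\Mob$ lies the stabilizer $P$ of a boundary point, which is the $ax+b$ group. It acts simply transitively on $\D$. By Theorem \ref{symmetries}, a unitary representation of $P$ associated with $T$ would give a product formula with one representation of $P$ on each side. The method of Section 4 treats one parameter at a time, and we have not been able to decide the following.

\begin{question}
Does every homogeneous operator $T$ admit a strongly continuous unitary representation $\sigma$ of $P$ with $\sigma(\varphi)^*T\sigma(\varphi)=\varphi(T)$ for all $\varphi\in P$?
\end{question}

\end{document}
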